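\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{assump}[thm]{Assumption}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Singular Annuli and Toroidal Dehn Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a Seifert filling slope and $\beta$ a toroidal filling slope on the boundary of a hyperbolic knot manifold. Boyer, Gordon and Zhang proved that $\Delta(\alpha,\beta)\leq 5$ when a minimal punctured torus of slope $\beta$ has at least three boundary components and is neither a fibre nor a semi-fibre. We give a short proof of their theorem. The intersection graph is drawn on a singular annulus swept out by the Seifert fibre instead of an immersed torus, which removes the need to study extremal graphs. Families of parallel edges are controlled by a periodicity argument in the tree dual to the surface.
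\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distance between a Seifert filling slope and a toroidal filling slope. We start by recalling the setting.

By a \emph{hyperbolic knot manifold} we mean a compact orientable $3$-manifold $M$, bounded by one torus, whose interior has a complete hyperbolic metric of finite volume. Isotopy classes of essential simple closed curves on $\partial M$ are called \emph{slopes}, and the \emph{distance} $\Delta(\alpha,\beta)$ is their minimal intersection number. Gluing a solid torus to $M$ with meridian $\alpha$ produces the \emph{Dehn filling} $M(\alpha)$, and $\alpha$ is \emph{exceptional} when $M(\alpha)$ is not hyperbolic. Gordon conjectured that, for all but four manifolds $M$, exceptional slopes lie at distance at most $5$ from one another. One part of this is the following (see \cite[Conjecture 1.1]{BGZ3}).

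\begin{conj}[Gordon]\label{conj}
If $M(\alpha)$ is Seifert fibred, $M(\beta)$ is toroidal and $\Delta(\alpha,\beta)>5$, then $M$ is the exterior of the figure eight knot.
\end{conj}

Lackenby and Meyerhoff \cite{LM} showed that exceptional slopes are never more than $8$ apart. Cusp area estimates have since been improved with computer assistance \cite{GHMTY}, though not far enough to exclude distance $6$. Progress on Conjecture \ref{conj} is due to Boyer, Gordon and Zhang. Let $F$ be the intersection of $M$ with an essential torus in $M(\beta)$, chosen to minimise $m=|\partial F|$. They settled the case $m=1$ in \cite{BGZ3}, the case $m=2$ in \cite{BGZ4}, and in \cite{BGZ2} the generic case, where $m\geq 3$ and $F$ is neither a fibre nor a semi-fibre. We reprove the last of these results.

The method of \cite{BGZ2} comes from work of Boyer, Culler, Shalen and Zhang \cite{BCSZ1}, \cite{BCSZ2}; related ideas appear in \cite{CL} and \cite{Li}. A disk or torus is mapped to $M(\alpha)$ and $F$ is pulled back to a graph on it. A family of parallel edges gives a homotopy which passes through $F$ many times. Counting the \emph{tight} components of the characteristic subsurfaces of $F$ bounds the size of such a family by roughly $m$. As a graph on a torus has average valency at most $6$ once parallel edges are amalgamated, $\Delta(\alpha,\beta)$ is at most roughly $6$. Most of the length of \cite{BGZ2} goes into passing from ``roughly $6$'' to $5$, notably by eliminating hexagonal and rectangular graphs.

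We keep the graph and the count of tight components, and make three changes. First, the fibre of $M(\alpha)$ commutes with a loop in $F$, and we draw the graph on the annulus which expresses this, as one does with conjugacy diagrams in small cancellation theory \cite[Chapter V]{LS}. The faces along the boundary of the annulus make the Euler characteristic inequality strict, so no extremal case survives. Second, when $F$ bounds a twisted $I$-bundle we replace it by the core Klein bottle, and we work throughout in the dual tree. The separating, non-separating and twisted cases can then be handled together. The one delicate estimate, for the sides of a triangle, sharpens lemmas in \cite[\S\S 18, 19]{BGZ2} and is proved by the periodicity argument of Fine and Wilf \cite{FW}. Third, when $M(\beta)$ fibres over $P^2(2,b)$, an exchange of one Klein bottle for another takes the place of the character variety and relative presentation arguments of \cite{BGZ2}.

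No result of \cite{BGZ2} is assumed. Apart from basic facts about $3$-manifolds and Kleinian groups, we quote the characteristic submanifold theorem, the compact core theorem, and the two reductions in Proposition \ref{known}, which deal with cases that \cite{BGZ2} also refers to earlier work.

\section{Standing assumptions and the main theorem}\label{assumptions}

Let $\alpha$ and $\beta$ be slopes on the boundary of a hyperbolic knot manifold $M$.

\begin{assump}\label{A1}
$M(\alpha)$ is Seifert fibred and $M(\beta)$ is toroidal.
\end{assump}

\begin{assump}\label{A2}
$\wh F$ is an essential torus in $M(\beta)$ meeting $\partial M$ in the least possible number $m$ of curves, and $m\geq 3$.
\end{assump}

Minimality makes the punctured torus $F=\wh F\cap M$ incompressible and boundary-incompressible. It is a \emph{fibre} if cutting $M$ along it yields $F\times I$, and a \emph{semi-fibre} if this yields two twisted $I$-bundles.

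\begin{assump}\label{A3}
$F$ is neither a fibre nor a semi-fibre.
\end{assump}

\begin{thm}\label{main}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, $\Delta(\alpha,\beta)\leq 5$.
\end{thm}

This contains \cite[Theorem 2.7]{BGZ2}, in which $M(\alpha)$ is small Seifert and $\wh F$ satisfies some further normalisations. Two situations are covered by the theory of singular slopes.

\begin{prop}\label{known}
Under Assumption \ref{A1}, $\Delta(\alpha,\beta)\leq 3$ in each of the following cases.

$(1)$ {\rm(\cite[Proposition 3.3(b)]{BGZ3})} $M(\beta)$ is reducible.

$(2)$ {\rm(\cite[Theorems 1.5 and 1.7]{BGZ1})} $M(\beta)$ is Seifert fibred over a hyperbolic orbifold other than a sphere with three cone points or a projective plane with two.
\end{prop}

Part (1) is deduced in \cite{BGZ3} from \cite{BGZ1} and a theorem of Gabai, independently of \cite{BGZ2}. We prove Theorem \ref{main} by contradiction, so we add the following.

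\begin{assump}\label{A4}
$\Delta=\Delta(\alpha,\beta)\geq 6$. In particular $M(\beta)$ is irreducible.
\end{assump}

If $F$ is the frontier of a twisted $I$-bundle in $M$, let $B$ be the punctured Klein bottle at its core. Otherwise let $B=F$. Put $n=|\partial B|$, so that
\[
n=m/2\geq 2 \text{ if $B$ is one-sided}, \qquad n=m\geq 3 \text{ if $B$ is two-sided.}
\]
Let $X$ be $M$ cut open along $B$. Let $S\subset\partial X$ be the resulting double cover of $B$ and $\sigma$ its covering involution. Thus $S$ consists of one or two copies of $F$. It has $2n$ boundary components, which we call \emph{punctures}. By Assumption \ref{A3}, no component of $(X,S)$ is an $I$-bundle pair.

A hat denotes the completion of a subset of $M$ by the adjoining pieces of the $\beta$-filling solid torus. The surfaces $\wh B$ and $\wh S$ are $\pi_1$-injective in $M(\beta)$, and $\wh X$ is irreducible. The arcs in which the core of the filling torus meets $\wh X$ are called \emph{strands}.

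The characteristic subsurfaces are constructed in \S\ref{subsurfaces}, and their tight components are counted in \S\S\ref{annuli} and \ref{growth}. In \S\ref{graph} we reduce the theorem to two estimates. These are immediate when the characteristic $I$-bundle has a tight component (\S\ref{tight case}), and are proved in \S\S\ref{structure} and \ref{last} when it does not.

\section{Characteristic subsurfaces of $S$}\label{subsurfaces}

\subsection{The dual tree}

Set $\Gamma=\pi_1(M)$ and let $\wt M$ be the universal cover. The components of the preimage of $B$ will be called \emph{sheets}. They are the edges of a tree $T$ whose vertices are the components of the preimage of $X$. The group $\Gamma$ acts on $T$, with inversions exactly when $B$ is one-sided.

Each component $H$ of $\partial\wt M$ crosses a bi-infinite sequence of sheets. Consecutive ones are distinct, because $F$ is boundary-incompressible, so they form a line $L_H$ in $T$. The word \emph{line} will always refer to one of these. The components $H$ are permuted transitively by $\Gamma$. The stabiliser of $H$ acts on $L_H$ as the group of translations by multiples of $n$, with kernel generated by an element $\beta_H$ of slope $\beta$. The \emph{overlap} of two distinct components $H,H'$ is the number of edges in $L_H\cap L_{H'}$.

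A \emph{segment} of length $\ell$ is an oriented path $s=(e_1,\dots,e_\ell)$ of consecutive edges of a line. Let $\Gamma_s$ be its pointwise stabiliser, and let $Q(s)$ be the set of $H$ with $s\subset L_H$. An oriented edge is a sheet with a preferred side, the one facing its terminal vertex. We regard it as the universal cover of a component of $S$.

\subsection{The subsurfaces}

The following surfaces are essentially the $\breve\Phi^\pm_{\ell-1}$ of \cite{BCSZ1} and \cite{BGZ2}. In the tree they have a direct construction.

\begin{lemma}\label{Phi}
For $1\leq j\leq\ell$ there is a compact $\pi_1$-injective subsurface $\Phi_{\ell,j}$ of $S$, containing $\partial S$, whose components $\phi_s$ correspond to the $\Gamma$-orbits of segments $s=(e_1,\dots,e_\ell)$. The component $\phi_s$ has a lift to $e_j$ which has stabiliser $\Gamma_s$ and meets precisely those $H$ which belong to $Q(s)$.
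\end{lemma}

\begin{proof}
Give $S$ a hyperbolic metric with geodesic boundary, and fix an oriented edge $e$. As $s$ ranges over the segments with $e_j=e$, the sets $Q(s)$ partition the boundary geodesics of $e$. The stabiliser of $e$ permutes these sets, and the stabiliser of $Q(s)$ in it is $\Gamma_s$.

We claim that distinct sets $Q(s)$, $Q(s')$ are unlinked. After truncating and possibly reversing $s$ and $s'$, we may suppose that they have the same length, start at $e$, and end at different sheets $f,f'$. Let $W$ be the simply connected region of $\wt M$ between $e$, $f$ and $f'$. Given $H_1,H_2\in Q(s)$, join them by an arc in $e$ and by an arc in $f$, and connect the ends through $H_1$ and $H_2$. This gives a loop on $\partial W$. A pair from $Q(s')$ gives a second loop, which can meet the first only in $e$. Both loops bound in $W$, so they cross an even number of times. This proves the claim.

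The convex hulls in $e$ of the sets $Q(s)$ therefore have disjoint interiors. If $Q(s)=\{H\}$ then $\Gamma_s=\langle\beta_H\rangle$, and we take $\phi_s$ to be a thin collar on the corresponding puncture. Otherwise the hull of $Q(s)$ is the hull of the limit set of $\Gamma_s$, since each of its defining geodesics is the axis of some $\beta_H\in\Gamma_s$. The interior of its quotient by $\Gamma_s$ embeds in $S$, so the quotient has finite area and is compact. Trim it slightly along the boundary curves which do not come from $Q(s)$, and call the result $\phi_s$.
\end{proof}

The hull of a segment lies in the hull, taken in the same sheet, of any subsegment. Reversing segments shows that $\Phi_{\ell,\ell+1-j}=\sigma\Phi_{\ell,j}$ up to isotopy. Boundary curves of $\Phi_{\ell,j}$ other than punctures are called \emph{inner}; they are essential in $S$.

We call $s$ and $\phi_s$ \emph{tight} if $\wh\phi_s$ is a disk. This happens exactly when $\Gamma_s$ is generated by the $\beta_H$ with $H\in Q(s)$, so it depends neither on $j$ nor on the orientation of $s$. Let $t_\ell\leq 2n$ be the number of orbits of tight segments of length $\ell$.

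\begin{lemma}\label{innermost}
Any disk in $\wh S$ bounded by an inner curve of $\Phi_{\ell,j}$ contains a tight component. In particular, $t_\ell>0$ if the stabiliser of some segment of length $\ell$ has trivial image in $\pi_1(M(\beta))$.
\end{lemma}

\begin{proof}
An innermost inner curve in the disk bounds a subdisk containing a puncture. This subdisk is the completion of the component containing that puncture. If $\Gamma_s$ has trivial image, then $\phi_s$ has an inner curve and this curve bounds a disk in $\wh S$.
\end{proof}

\begin{lemma}\label{even}
No element of $\Gamma$ reverses a tight segment. Hence $t_\ell$ is even.
\end{lemma}

\begin{proof}
Suppose that $g$ reverses the tight segment $s$, and let $k=|Q(s)/\Gamma_s|$ be the number of punctures in $\phi_s$. The stabiliser of each $H$ acts on $L_H$ by translations, so $g$ induces a free involution of $Q(s)/\Gamma_s$, and $k$ is even. On the other hand, $\Gamma_s$ has index two in $\langle\Gamma_s,g\rangle$, which is the fundamental group of a compact aspherical $3$-manifold \cite{Sc}. So $\chi(\Gamma_s)=1-k$ is even too, a contradiction.
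\end{proof}

\subsection{The characteristic $I$-bundle}

Write $\Phi=\Phi_{2,1}$. We use the enclosing property of the characteristic $I$-bundle of $(X,S)$ (\cite{JS}, \cite{Jo}; see \cite[\S 5]{BCSZ1}) in this form: if the stabilisers of two sheets at a vertex have non-abelian intersection, then a unique lifted component of the bundle runs between these sheets, and the intersection is the group of each of its two horizontal faces. Keep the components which belong to segments, enlarge them to contain the annuli of $\partial M\cap X$ which are homotopic into them, and add collars on the remaining annuli of $\partial M\cap X$.

The result is an $I$-bundle $\Sigma\subset X$ with horizontal boundary $\Sigma\cap S=\Phi$. Its vertical boundary consists of $\partial M\cap X$ and of \emph{frontier annuli}, which are essential in $(X,S)$. We call the components of $\Sigma$ \emph{pages}, and write $\tau$ for the involution of $\Phi$ exchanging the ends of the $I$-fibres. By construction:
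\begin{itemize}
\item[$(*)$] \emph{Each lifted page meets exactly two sheets. Two sheets are joined by a lifted page if and only if they form a segment, and this lifted page is then unique.}
\end{itemize}

\section{Essential annuli in $(X,S)$}\label{annuli}

This section condenses what we need of the ideas in \cite[\S 4]{BGZ2}.

\begin{lemma}\label{solid}
A closed connected surface of Euler characteristic zero in $X$ which carries a loop essential in $M$ is a torus, and it bounds a solid torus in $X$.
\end{lemma}

\begin{proof}
Push the surface into the interior of $X$. It is a torus because $M$ contains no Klein bottle. It misses $B$, so it is not parallel to $\partial M$ and must compress. As it does not lie in a ball, it bounds a solid torus. This solid torus misses $B$, which is connected and meets $\partial M$.
\end{proof}

\begin{prop}\label{no annulus}
No component of $\overline{S\setminus\Phi}$ is an annulus which is inessential in $\wh S$.
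\end{prop}

\begin{proof}
For a disk $D\subset\wh S$, let $|D|$ be the number of punctures it contains. Consider a frontier annulus $A$, one of whose boundary curves bounds a disk $D$ in $\wh S$. Then the other bounds a disk $D_1$. We first show that $|D|=|D_1|$ and $D\cap D_1=\emptyset$.

If $\partial D\not\subset D_1$, we can push $A\cup D_1$ off $\wh S$ and use it to replace $D$. This gives an essential torus meeting $\partial M$ in $m-|D|+|D_1|$ curves, so $|D|\leq|D_1|$. Whether the disks are disjoint or nested, it follows that $|D|=|D_1|$. Suppose that they are nested, say $D_1\subset D$. The annulus between their boundaries then lies in $S$, and together with $A$ it bounds a solid torus $V\subset X$. If $\partial D_1$ winds more than once around $V$, a neighbourhood of $V\cup D_1$ is a punctured lens space, which is impossible in the irreducible toroidal manifold $M(\beta)$. So it winds once and $A$ is parallel into $S$. This contradiction shows that the disks are disjoint.

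Now suppose that $E$ is an annulus of the kind excluded by the proposition. Its boundary curves bound disks $D\subset D'=D\cup E$ and lie on frontier annuli $A$, $A'$. These annuli are distinct, by the previous paragraph. Let $D_1$, $D_1'$ be the disks at their other ends. The sphere $D'\cup A'\cup D_1'$ bounds a ball in $\wh X$ which meets $\wh S$ in $D'\cup D_1'$, and this ball contains $A$. If $D_1$ lay in $D'$ it would lie in $E$, which has no punctures. So $D_1\subset D_1'$.

Since $|D_1|=|D|=|D'|=|D_1'|$, the annulus $E_1=\overline{D_1'\setminus D_1}$ lies in $S$. Hence $A\cup E\cup A'\cup E_1$ bounds a solid torus in $X$, and as before $\partial D$ winds once around it. Thus $A$ and $A'$ are parallel, and the two lifted pages adjacent to a lift of $E$ join the same pair of sheets. This contradicts $(*)$.
\end{proof}

\section{The growth of the number of tight components}\label{growth}

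The next proposition is a version of \cite[Proposition 6.3]{BGZ2}, which goes back to the planar case in \cite{BCSZ1}. Its proof resembles the Morse--Hedlund argument that a word whose number of subwords stops growing is periodic \cite{MH}. By an \emph{extension} of a segment $s$ we mean a segment $(s,e)$ with one more edge at the end.

\begin{lemma}\label{split}
Let $s$ be a tight segment. Either its tight extensions represent at least two orbits, or it has exactly one extension, which is tight and has stabiliser $\Gamma_s$.
\end{lemma}

\begin{proof}
Work in the last sheet $e_\ell$ of $s$. The components of $\Phi_{\ell+1,\ell}$ belonging to extensions of $s$ lie in the disk $\wh\phi_s$ and contain all its punctures. By Lemma \ref{innermost} at least one of them, $\phi$, is tight. Suppose that it is the only one. If $\phi$ contains all the punctures of $\phi_s$, it is isotopic to $\phi_s$ and the second alternative holds.

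Otherwise there are further components, and by Lemma \ref{innermost} each of their inner curves encloses $\phi$. The annulus between $\phi$ and the innermost of these curves meets no component in its interior, so it contains no punctures. Hence two distinct extensions $(s,e')$ and $(s,e'')$ have hulls with a common boundary geodesic, whose image in $S$ is null-homotopic in $\wh S$. The hulls of $(e_\ell,e')$ and $(e_\ell,e'')$ contain these two hulls and have disjoint interiors, so the geodesic lies on the boundary of each. It therefore determines an annulus component of $\overline{S\setminus\Phi}$ which is inessential in $\wh S$, contrary to Proposition \ref{no annulus}.
\end{proof}

\begin{prop}\label{increase}
If $0<t_\ell<2n$, then $t_{\ell+1}\geq t_\ell+2$.
\end{prop}

\begin{proof}
Lemma \ref{split} gives $t_{\ell+1}\geq t_\ell$. By Lemma \ref{even} it is enough to show that $t_{\ell+1}=t_\ell>0$ implies $t_\ell=2n$.

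Under this hypothesis the second alternative of Lemma \ref{split} always holds, and every tight segment of length $\ell+1$ is the extension of a tight segment with the same stabiliser. Applying this to the reversed segment, we see that its terminal subsegment of length $\ell$ is also tight with the same stabiliser. So if we slide a tight segment $s$ of length $\ell$ forward along a line $L_H$ containing it, it stays tight and its stabiliser does not change. In particular all segments of length $\ell$ are tight, and $\Gamma_s$ is normalised by an element $\gamma$ which translates $L_H$.

Suppose that the free group $\Gamma_s$ is not cyclic. The group $\Lambda=\langle\Gamma_s,\gamma\rangle\cong\Gamma_s\rtimes\Z$ has Euler characteristic zero, so an irreducible compact core \cite{Sc} of the corresponding cover of $M$ is bounded by tori. These are incompressible, as $\Lambda$ is not cyclic, so they cut off cusps. Hence $\Lambda$ has finite index in $\Gamma$. But $s$ is tight, so the image of $\Lambda$ in $\pi_1(M(\beta))$ is cyclic, whereas $\pi_1(M(\beta))$ contains $\Z^2$. Thus $\Gamma_s$ is cyclic. Every component of $\Phi_{\ell,1}$ is therefore a collar on one puncture, and $t_\ell=2n$.
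\end{proof}

\begin{cor}\label{overlap}
$(1)$ If $t_2>0$, every overlap is at most $n$.

$(2)$ If $t_3>0$ or $t_4\geq 4$, every overlap is at most $n+1$.
\end{cor}

\begin{proof}
We have $t_\ell=2n$ exactly when $|Q(s)|=1$ for every segment $s$ of length $\ell$, that is, when every overlap is less than $\ell$. By Lemma \ref{even} and Proposition \ref{increase}, this holds for $\ell=n+1$ in case (1) and for $\ell=n+2$ in case (2).
\end{proof}

\section{The intersection graph of a singular disk or annulus}\label{graph}

Three lines \emph{form a triangle} at a vertex $v$ of $T$ if there are three distinct edges at $v$ such that each pair of them lies on one of the lines.

\begin{prop}\label{criterion}
The following conditions cannot both hold.

$(a)$ Every overlap is at most $3n/2$.

$(b)$ If $L_H$ and $L_{H'}$ are two of the lines in a triangle, the overlap of $H$ and $H'$ is at most $n$.
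\end{prop}

We deduce this from a lemma.

\begin{lemma}\label{diagram}
Assume $(a)$ and $(b)$. Let $Y$ be a disk or an annulus and $\psi:Y\to M(\alpha)$ a map with $\psi(\partial Y)\subset\operatorname{int}(M)\setminus B$. Then there is a map $Y\to M$ which agrees with $\psi$ on $\partial Y$ and sends each path with ends on $\partial Y$ to a path homotopic in $M(\alpha)$ to its image under $\psi$.
\end{lemma}

\begin{proof}
Keeping the boundary values and these homotopy classes fixed, choose $\psi$ so that the preimage of the filling solid torus consists of the least possible number $V$ of meridian disks. Suppose that $V>0$. We may assume that the boundary of each disk meets $\partial B$ minimally, in $n\Delta$ points, and that $\psi$ is transverse to $B$. The disks and the arc components of $\psi^{-1}(B)$ are the vertices and edges of a graph in the interior of $Y$. We ignore circle components. The \emph{faces} are the pieces obtained by cutting $Y$ along the graph. Write $k_f\geq 1$ for the number of sides of a face $f$.

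Each edge lifts to an arc in a sheet $e$ joining two \emph{distinct} components of $\partial\wt M$. For suppose that both ends lie on $H$, and hence on the curve $H\cap e$. The oriented boundaries of the vertices cross the edge in opposite directions at its two ends, so their lifts cross $H\cap e$ in opposite directions. Thus the edge joins two vertices which are oppositely oriented on $\partial M$, and it is homotopic into $\partial M$. The boundary of a disk neighbourhood of the edge and these vertices is then null-homotopic in $M$. Redefining $\psi$ on this disk lowers $V$.

Now lift the boundary of a disk face. Its sides lie in sheets incident to a single vertex $v$ of $T$. Each corner lies in some $H$ whose line passes through $v$ along the sheets of the two adjacent sides. Hence there are no one-sided disk faces, and the corners of a three-sided one determine a triangle. Call two edges \emph{parallel} if they are connected by a chain of bigon faces, and define the \emph{weight} of a side to be the number of edges in its parallel family. A family of $w$ parallel edges lifts to arcs joining the same pair $H\neq H'$ in $w$ different sheets, so $w$ is at most the overlap of $H$ and $H'$.

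For each face $f$ which is not a bigon, let $w_f$ be the sum of the weights of its sides. Every family has two ends, and $\chi(Y)=V-\frac12\sum k_f+\sum\chi(f)$, where bigons contribute nothing to the difference of the two sums. Summing over the remaining faces, we get
\[
\sum_f w_f=n\Delta V, \qquad \sum_f\Big(\frac{k_f}{2}-\chi(f)\Big)=V-\chi(Y).
\]
We claim that
\[
w_f\leq n\Delta\Big(\frac{k_f}{2}-\chi(f)\Big),
\]
with strict inequality when $f$ is not a disk. For a three-sided disk, $(b)$ gives $w_f\leq 3n\leq n\Delta/2$. For any face, $(a)$ gives $w_f\leq 3nk_f/2\leq n\Delta k_f/4$, which proves the claim for disks with $k_f\geq 4$ and, strictly, for faces with $\chi(f)\leq 0$.

A face which meets $\partial Y$ is not a disk. Adding the inequalities therefore gives $n\Delta V<n\Delta(V-\chi(Y))$, so $\chi(Y)<0$. This contradiction shows that $V=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
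Assume $(a)$ and $(b)$. Let $G\leq\Gamma$ be the fundamental group of a copy of $F$ disjoint from $B$; it is free and non-abelian. By the disk case of Lemma \ref{diagram}, $G$ injects into $\pi_1(M(\alpha))$. This group is therefore infinite, so the class $z$ of a regular fibre generates an infinite cyclic normal subgroup.

Choose a loxodromic element $g\in G$. After replacing $g$ by its square, we may assume that its image commutes with $z$. There is then a map of an annulus to $M(\alpha)$ which sends both boundary curves to $g$ and a spanning arc to $z$. By Lemma \ref{diagram}, $z$ is the image of an element of $\Gamma$ which commutes with $g$. The centraliser of $g$ in $\Gamma$ is cyclic, so a non-trivial power of $g$ maps into $\langle z\rangle$. But then $G$ has a non-trivial cyclic normal subgroup, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{main} when $t_2>0$}\label{tight case}

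If $t_2>0$, Corollary \ref{overlap}(1) gives both conditions of Proposition \ref{criterion}, and we have the desired contradiction. We record the outcome in a form which can be applied to a second surface later.

\begin{prop}\label{t2}
Under Assumptions \ref{A1} and \ref{A4}, we have $t_2=0$ for every choice of $\wh F$ satisfying Assumptions \ref{A2} and \ref{A3}. \qed
\end{prop}

\section{The structure of $X$ when $t_2=0$}\label{structure}

By Lemma \ref{innermost}, every inner curve of $\Phi$ is now essential in $\wh S$. No page is a whole component of $X$. Hence the components of $\wh\Phi$ and of $\overline{S\setminus\Phi}$ are essential annuli in $\wh S$. Let $C$ be the union of the cores of the components of $\overline{S\setminus\Phi}$, and let $h$ denote its slope on each component of $\wh S$. Then $\sigma C$ has slope $\sigma h$. Each page completes either to a product $I$-bundle over an annulus or to a twisted $I$-bundle over a M\"obius band.

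Call the components of $\overline{X\setminus\Sigma}$ \emph{bindings}. They are bounded by tori, so by Lemma \ref{solid} they are solid tori. Suppose that a binding has $r$ frontier annuli, each winding $q$ times around it. Then $qr\geq 3$, for if $qr=1$ the frontier annulus is inessential, and if $qr=2$ two lifted pages join the same sheets. The following description should be compared with \cite[\S 7]{BGZ2}.

\begin{lemma}\label{seifert}
$(1)$ $\wh X$ is Seifert fibred with fibre slope $h$, and each component of its base orbifold has negative Euler characteristic.

$(2)$ No strand is homotopic in $\wh X$, relative to its ends, into $\wh S$.
\end{lemma}

\begin{proof}
The completed pages and the bindings are fibred compatibly. The base orbifold has a spine with one edge for each page, a vertex of order $q$ and valency $r$ for each binding, and a vertex of order $2$ and valency $1$ for each twisted page. Its Euler characteristic is the sum of $1/q-r/2<0$ over the bindings. The spine lifts to a tree without leaves in the universal cover of the base. A strand is an $I$-fibre of a completed page, so it determines an arc crossing this tree once. Such an arc joins distinct boundary components.
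\end{proof}

The rest of this section is devoted to the next proposition.

\begin{prop}\label{key}
$(1)$ Every overlap is at most $n+1$.

$(2)$ No element of $\Gamma$ reverses a segment of length at least $3$.

$(3)$ If $B$ is two-sided, the stabiliser of each segment of length $3$ has trivial image in $\pi_1(M(\beta))$.
\end{prop}

In (2) it suffices to treat lengths $3$ and $4$. In the middle sheet of a segment of length $3$, the stabiliser is carried by both $\Phi$ and $\sigma\Phi$. Its image in $\pi_1(\wh S)$ therefore lies in $\langle h\rangle\cap\langle\sigma h\rangle$. Since $\sigma$ permutes the components of $S$ transitively, the slopes $h$ and $\sigma h$ either differ on every component or agree on every component.

\subsection{The slopes $h$ and $\sigma h$ differ}

Here stabilisers of segments of length $3$ have trivial image in $\pi_1(M(\beta))$. This gives (3), and (1) follows from Lemma \ref{innermost} and Corollary \ref{overlap}(2).

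Suppose that $g$ reverses a segment of length $3$ or $4$. Then $g^2$ fixes the segment, so it has trivial image. But $g$ either inverts the middle sheet or turns over the middle lifted page. It is thus represented by a one-sided loop in the Klein bottle $\wh B$, or in the M\"obius band underlying a twisted page. In both cases $g^2$ is non-trivial in $\pi_1(\wh S)$. This proves (2). \qed

\subsection{The slopes $h$ and $\sigma h$ agree}

The fibration of $\wh X$ now extends over $M(\beta)$, with $\wh F$ vertical. (When $B$ is one-sided, the two $\sigma$-invariant slopes are the fibre slopes of the two fibrations of a neighbourhood of $\wh B$.) The base is hyperbolic by Lemma \ref{seifert}(1) and contains an essential simple closed curve, so by Proposition \ref{known}(2) it is $P^2(a,b)$ for some $2\leq a\leq b$. The image of $\wh F$ cuts it into $D^2(a,b)$ and a M\"obius band. The latter has Euler characteristic zero, so it does not underlie a component of $\wh X$. Hence $B$ is one-sided, $\wh B$ lies over the core of the M\"obius band, and $\wh X$ lies over $D^2(a,b)$. In particular (3) is vacuous.

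The spine of $D^2(a,b)$ is a tree whose leaves are cone points and which has no ordinary vertices of valency $2$. So it is a single edge, and $\Sigma$ is a single page. There are two possibilities.
\begin{itemize}
\item The page is a product, $a\geq 3$, and $C=c_a\cup c_b$, where $c_a$ and $c_b$ lie on the bindings of orders $a$ and $b$.
\item The page is twisted, $a=2<b$, and $C=c_b$. In this case $c_a$ will denote \emph{any} $\tau$-invariant simple closed curve in $\Phi$ which is a core of $\wh\Phi$. It bounds a M\"obius band in the page.
\end{itemize}
In the twisted case, give $S$ a hyperbolic metric in which $C$ is geodesic and $\tau$ extends to an isometry of $S$ cut along $C$. Take $\sigma C$ to be geodesic.

\begin{lemma}\label{cross}
The curve $\sigma c_b$ cannot be isotoped off $c_a$ in $S$.
\end{lemma}

\begin{proof}
Given simple closed curves $c,c'\subset S$ of slope $h$, lift them to the infinite cyclic cover of $\wh S$ in which they remain closed, and count with signs the punctures between the lifts. Modulo $2n$ this gives a well-defined additive invariant $\delta(c,c')$. Disjoint curves with $\delta=0$ are parallel in $S$.

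The involution $\sigma$ lifts to a map of this cover which preserves the ends and whose square generates the deck group. Hence $\delta(c_b,\sigma c_b)=n$. Also $\delta(c_b,c_a)=n$, since $\tau$ exchanges the punctures of the two annuli between $c_a$ and $c_b$. So if $\sigma c_b$ is disjoint from $c_a$, it is parallel to $c_a$, and $c_a$ is freely homotopic to $c_b$ in $M$.

This gives elements $x,y\in\Gamma$ with $x^a=y^b\neq 1$, representing the two exceptional fibres of $M(\beta)$. They commute, since $\Gamma$ is a torsion-free Kleinian group. But their images in $\pi_1(P^2(a,b))$ are non-trivial rotations about different points, which do not commute.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(2)]
If $g$ reverses a segment of length $3$, it is represented by a one-sided loop in $\wh B$. This loop covers the core of the M\"obius band an odd number of times, so $g^2\notin\langle h\rangle$. But $g^2$ fixes the segment, so it lies in $\langle h\rangle$.

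Suppose that $g$ reverses $(e_1,e_2,e_3,e_4)$. Then the page is twisted and $g$ is represented by a one-sided closed geodesic in $\Phi/\tau$. Its preimage in $\Phi$ represents $g^2$, which fixes $e_1$, so this preimage does not cross $\sigma C$. The geodesic contains a simple one-sided loop. The preimage of that loop is a curve $c_a$ which does not cross $\sigma c_b$, contrary to Lemma \ref{cross}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(1)]
By Corollary \ref{overlap}(2) we may suppose that $t_3=0$, and it is enough to show that $t_4\geq 4$.

The inner curves of $\Phi_{3,2}$ are essential in $\wh S$, so the complement of $\Phi_{3,2}$ in $S$ is a union of annuli. It contains both $C$ and $\sigma C$, which can therefore be made disjoint. By Lemma \ref{cross} the page is twisted. Let $N=\overline{S\setminus\Phi}$, an annular neighbourhood of $C$. Since $\delta(C,\sigma C)=n$, removing the neighbourhood $\sigma N$ of $\sigma C$ from $\Phi$ leaves two annuli $E_1,E_2$, each with $n$ punctures.

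\medskip
\noindent\emph{Claim. Each strand has both ends in the same $E_i$.}
\medskip

The boundary of the binding is the union of $N$ and the frontier annulus $A$. As $N$ is disjoint from $\sigma N$, it embeds in $B$. Let $B'$ be obtained from $B$ by replacing $N$ with $A$. In $P^2(2,b)$ this pushes a one-sided simple closed curve across the cone point of order $b$. Thus $\wh B'$ is again a vertical Klein bottle, and it meets $\partial M$ in the same $n$ curves. The boundary of a neighbourhood of $\wh B'$ is an essential torus whose other side fibres over $D^2(2,b)$, with $b\geq 3$. So this torus satisfies Assumptions \ref{A2} and \ref{A3}. Define $X'$ and $S'$ using $B'$. By Proposition \ref{t2} and Lemma \ref{seifert}(2), no strand is homotopic in $\wh X'$ into $\wh S'$.

Now $X'$ consists of $\Sigma$ with the binding attached along $\sigma N$, so the annulus $E=\wh E_1\cup A\cup\wh E_2$ lies in $\wh S'$. The completed page $\wh\Sigma$ is double covered by $\wh\Phi\times[0,1]$, where $(p,0)$ lies over $p$ and $(p,1)$ over $\tau p$. One lift of $E$ consists of $\wh E_1\times\{0\}$, $\tau\wh E_2\times\{1\}$ and the vertical annulus between them. It is a deformation retract of the cover. A strand from $p\in\wh E_1$ to $\tau p\in\wh E_2$ would lift to $\{p\}\times[0,1]$, which has both ends on this lift of $E$. It would then be homotopic into $E$. This proves the claim.

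The geodesics $\sigma C$ and $\tau\sigma C$ cross. Otherwise they would coincide, as each divides the punctures of $\Phi$ equally, and $\sigma C$ would itself be a curve $c_a$, contrary to Lemma \ref{cross}. So their union cuts $\wh\Phi$ into disks and two outer annuli. The outer annuli lie on the sides $E_1\cap\tau E_2$ and $E_2\cap\tau E_1$. By the claim, each puncture of $E_i$ lies in $E_i\cap\tau E_i$, and hence in one of the disks.

The subsurface $\Phi_{4,2}$ lies in $\Phi$ and misses $\sigma C$. Reversal of segments acts on its components as $\tau$, so it misses $\tau\sigma C$ too. By Lemma \ref{innermost}, for $i=1,2$ it has a tight component $\phi_i$ on the side $E_i\cap\tau E_i$. The component $\tau\phi_i$ is tight and lies on the same side, and it differs from $\phi_i$ by Lemma \ref{even}. Hence $t_4\geq 4$.
\end{proof}

\section{Proof of Theorem \ref{main} when $t_2=0$}\label{last}

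Since $n\geq 2$, Proposition \ref{key}(1) gives condition $(a)$ of Proposition \ref{criterion}. It remains to verify condition $(b)$.

Suppose that it fails. Then there are lines $L_H=(e_i)_{i\in\Z}$ and $L_{H'}=(e_i')_{i\in\Z}$ with
\[
e_i=e_i'\quad\text{for } 1\leq i\leq n+1,
\]
such that $e_0\neq e_0'$ and a third line contains $e_0$ and $e_0'$. Let $v$ be the common vertex of $e_0$, $e_0'$ and $e_1$. We view $e_1$ from the side facing $v$.

\begin{lemma}\label{once}
If $g\in\Gamma$ fixes the oriented edge $e_1$ and takes $e_0$ to $e_0'$, then $g$ is represented by a loop in $S$ which crosses $C$ exactly once.
\end{lemma}

\begin{proof}
Let $P$, $P'$ and $P''$ be the lifted pages joining $e_1$ to $e_0$, $e_1$ to $e_0'$, and $e_0$ to $e_0'$. The lifts of $C$ cut $e_1$ into regions, each containing a face of one lifted page. Suppose that some region separates $P$ from $P'$ in $e_1$, and let $R$ be its lifted page. Then a lifted frontier annulus of $R$ separates $P$ from $P'$ in the component of the preimage of $X$ corresponding to $v$. By $(*)$, $R$ meets neither $e_0$ nor $e_0'$, so it misses the connected set $P\cup e_0\cup P''\cup e_0'\cup P'$. This is a contradiction. Hence the regions of $P$ and $P'$ are adjacent, and the lemma follows because $gP=P'$.
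\end{proof}

\begin{lemma}\label{periodic}
There is an element $g\in\Gamma$ which fixes $(e_1,e_2)$ and takes $e_0$ to $e_0'$. If $B$ is two-sided, $g$ can be chosen to fix $e_3$ as well.
\end{lemma}

\begin{proof}
For $\ell=3$ or $4$, let $u_i$ be the orbit of $(e_i,\dots,e_{i+\ell-1})$ and $u_i'$ that of $(e_i',\dots,e_{i+\ell-1}')$. These depend only on $i\in\Z/n$, and
\[
u_i=u_i'\quad\text{for } 1\leq i\leq n+2-\ell.
\]
We must show that $u_0=u_0'$ for $\ell=3$, and also for $\ell=4$ when $B$ is two-sided. Choose $\gamma\in\Gamma$ with $\gamma H=H'$. There is an integer $d$ such that either $e_i'=\gamma e_{i+d}$ for all $i$, or $e_i'=\gamma e_{d-i}$ for all $i$. By changing $\gamma$ we can alter $d$ by any multiple of $n$.

\medskip
\noindent{\bf Case 1.} $e_i'=\gamma e_{i+d}$.

Here $u_i'=u_{i+d}$. When $\ell=3$ we have $u_i=u_{i+d}$ for every $i\neq 0$ in $\Z/n$. Following the multiples of $d$ until they reach $0$ gives
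\[
u_0'=u_d=u_{2d}=\dots=u_0.
\]

Suppose that $B$ is two-sided. If $d$ were prime to $n$, all the $u_i$ would be equal, so $L_H$ would always cross $B$ in the same direction. Every line through $v$ would then join a sheet co-oriented towards $v$ to one co-oriented away from $v$. This cannot be true of all three pairs from $e_0,e_0',e_1$. Hence $-1$ is not a multiple of $d$ in $\Z/n$. When $\ell=4$ we have $u_i=u_{i+d}$ for all $i\neq 0,-1$, so the same chain of equalities holds.

\medskip
\noindent{\bf Case 2.} $e_i'=\gamma e_{d-i}$.

Arrange that $|d-n-2|\leq n/2$. The edges $e_i$ for which both $i$ and $d-i$ lie between $1$ and $n+1$ form a segment which $\gamma$ reverses. Its length is $n+1-|d-n-2|\geq n/2+1$. By Proposition \ref{key}(2) this is at most $2$, so $n=2$ and $d$ is odd. In particular $B$ is one-sided, and we need only consider $\ell=3$. Writing a bar for reversal, we have $u_i'=\bar u_{d-i-2}$. Hence $u_1=u_1'=\bar u_0$, and so $u_0'=\bar u_1=u_0$.
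\end{proof}

Let $g$ be given by Lemma \ref{periodic}. By Lemma \ref{once} its intersection number with $C$ is odd. If $B$ is two-sided, then $g$ fixes a segment of length $3$, so it is null-homotopic in $\wh S$ by Proposition \ref{key}(3). This is a contradiction.

If $B$ is one-sided, then $g$ is carried by $\sigma\Phi$, because it fixes $e_2$. So it is a multiple of $\sigma h$ in $H_1(\wh S)$. Now $\sigma$ is the covering involution of a torus over a Klein bottle, and acts on $H_1(\wh S)$ by $(p,q)\mapsto(p,-q)$ in a suitable basis. The intersection number of $\sigma h$ with $h$ is therefore even, and again we have a contradiction.

Thus condition $(b)$ holds. This contradicts Proposition \ref{criterion} and completes the proof of Theorem \ref{main}. \qed

\end{document}
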